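\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Id}{Id}

\title{Strict convexity of the free energy for non-convex gradient
models by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Cotar, Deuschel and M\"uller
that a lattice gradient model with a perturbed convex potential has a
uniformly convex free energy at high temperature. The proof consists of a
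triangular change of variables and integration by parts in one height
variable. It also gives a better constant under a weaker hypothesis.
\end{abstract}

\section{Introduction}

A gradient model describes an interface in $\RR^{d+1}$ by real heights
$\phi(x)$ over the sites of a $d$-dimensional lattice. A bond with height
difference $\eta$ has energy $V(\eta)$, and a configuration has weight
$e^{-\beta H}$, where $H$ is the total energy and $\beta>0$ is the inverse
temperature. The free energy per site of an interface with tilt
$u\in\RR^d$ is, in the limit of large volume, the surface tension
$\sigma(u)$.

When $V''$ lies between two positive constants, convexity properties of
$\sigma$ were established by Funaki and Spohn \cite{FS} and by Deuschel,
Giacomin and Ioffe \cite{DGI}, in their work on the hydrodynamic limit and
on large deviations. For non-convex $V$ there can be phase coexistence
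\cite{BK}, so some restriction on the temperature is natural.

Cotar, Deuschel and M\"uller \cite{CDM} proved uniform convexity at all
tilts for $V=V_0+g_0$, with $V_0$ uniformly convex, $g_0$ concave and
$\sqrt\beta\,\|g_0''\|_{L^1}$ small. They split the Gaussian part of the
measure into two independent fields, apply the Helffer--Sj\"ostrand
representation \cite{HS} to each, and control $g_0''$ by a Fourier
estimate. Cotar and Deuschel \cite{CD} gave a second proof, on tori of even
side and under a different smallness condition. They integrate out the odd
sites, verify a random walk representation condition for the resulting
many-body Hamiltonian, and then invoke \cite{DGI}. Low temperatures and
small tilts are treated by renormalization in \cite{AKM,ABKM}. For recent
results at zero tilt, and a survey, see \cite{BCS}.

The aim of this note is to prove the theorem of \cite{CDM} directly, with
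no auxiliary convex Hamiltonian. While varying the tilt we also shift the
heights, the shift at each site depending only on that height and the
earlier ones in a fixed order. The shift can be chosen to remove the
variance term from the Hessian of the free energy. Its Jacobian
contributes a positive term, which allows us to absorb $g_0''$ bond by
bond. Only calculus and basic facts about $L^2$ are used.

Several ingredients have a history. Variational formulas for the second
derivative of a marginal, of the type of Lemma~\ref{hessian} below, are due
to Ball, Barthe and Naor \cite{BBN} and Artstein, Ball, Barthe and Naor
\cite{ABBN}; see also \cite{N}. Triangular maps go back to Knothe \cite{K},
and were applied to variance inequalities in \cite{CG}. Our Jacobian term
corresponds to the Hilbert--Schmidt term of the Helffer--Sj\"ostrand
formula. That term is dropped in \cite[Lemma 3.1]{CDM}, but has been put to
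use in convex geometry, for instance in \cite{CFM}, where a density
argument also replaces the solution of an equation. Integration by parts at
one site, combined with the upper bound on $V''$, already appears in
\cite[Lemma 4.1]{CDM}. Our contribution is the observation that, for
triangular shifts, the Jacobian term is exactly what such an integration by
parts requires.

\section{Main result and outline of the proof}

Let $\TT_M^d=(\ZZ/M\ZZ)^d$ with $M\ge2$. (For $M=1$ there is nothing to
integrate, and this case is tacitly excluded in \cite{CDM} too.) Write
$\nabla_i\phi(x)=\phi(x+e_i)-\phi(x)$. Given potentials
$V^i=V_0^i+g_0^i$, $1\le i\le d$, set
\[
H(u,\phi)=\sum_{x\in\TT_M^d}\sum_{i=1}^d V^i\big(u_i+\nabla_i\phi(x)\big),
\qquad
f_M^\beta(u)=-\frac1\beta\log\int e^{-\beta H(u,\phi)}
\prod_{x\ne0}\rmd\phi(x),
\]
where $\phi(0)=0$.

\begin{thm}\label{main}
Let $V_0^i,g_0^i\in C^2(\RR)$ have bounded second derivatives. Suppose
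that, for constants $0<C_1\le C_2$ and $\eps\ge0$ and for all $i$,
\begin{equation}\label{hyp}
(V_0^i)''\ge C_1,\qquad (V^i)''\le C_2,\qquad
\sup\,(g_0^i)'-\inf\,(g_0^i)'\le\eps .
\end{equation}
If $\delta:=\eps\sqrt{d\beta C_2}\le C_1$, then
\[
D^2f_M^\beta(u)\ge(C_1-\delta)\,|\TT_M^d|\,\Id
\qquad\text{for all }u\in\RR^d .
\]
\end{thm}

This contains the main result of \cite{CDM}, which is the following
statement with $\frac12$ in place of $\frac56$.

\begin{cor}\label{cdm}
Let $V_0^i,g_0^i\in C^2(\RR)$ satisfy $0<C_1\le(V_0^i)''\le C_2$ and
$-C_0\le(g_0^i)''\le0$, and put $\bar C=\max(C_0/C_1,\,C_2/C_1-1,\,1)$.
If
\begin{equation}\label{small}
\frac4\pi(12d\bar C)^{1/2}\sqrt{\beta C_1}\,\frac1{C_1}
\|(g_0^i)''\|_{L^1(\RR)}\le\frac12\qquad\text{for all }i,
\end{equation}
then $D^2f_M^\beta(u)\ge\frac56\,C_1|\TT_M^d|\Id$ for all $u\in\RR^d$.
\end{cor}

\begin{proof}
Condition (\ref{hyp}) holds with $\eps=\max_i\|(g_0^i)''\|_{L^1}$. Since
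$C_2\le2\bar CC_1$, (\ref{small}) gives
$\delta\le\eps\sqrt{2d\beta\bar CC_1}\le\frac{\pi}{8\sqrt6}C_1<\frac16C_1$.
\end{proof}

\begin{rem}
Theorem~\ref{main} needs neither a sign nor integrability of $g_0''$, and
$C_0$ does not enter the bound. Independence of $C_0$ was first obtained in
\cite{CD}. There the admissible size of $\sqrt\beta\,\|g_0''\|_{L^1}$ is of
order $C_1^{3/2}/(C_2\sqrt d)$, while here it is $C_1/\sqrt{dC_2}$.
\end{rem}

\begin{rem}
The theorem says that $M^{-d}f_M^\beta(u)-\frac12(C_1-\delta)|u|^2$ is
convex. This property passes to the surface tension, which is the pointwise
limit of $M^{-d}f_M^\beta$ as $M\to\infty$.
\end{rem}

\subsection*{Outline of the proof of Theorem~\ref{main}}

\subsubsection*{Step 1: Normalization}

Replacing $V_0^i,g_0^i$ by $\beta V_0^i,\beta g_0^i$ and $\beta$ by $1$
multiplies $f_M^\beta$, $C_1$, $C_2$, $\eps$ and $\delta$ by $\beta$. We
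therefore take $\beta=1$ and write $f=f_M^1$.

Number the sites $0,1,\dots,n$ in any order, starting with the origin. A
configuration is then a vector $\phi=(\phi_1,\dots,\phi_n)\in\RR^n$, with
$\phi_0=0$. Since $V_0^i$ is uniformly convex and $g_0^i$ is Lipschitz,
$V^i(s)\ge\frac14C_1s^2-\text{const}$. As the torus is connected, it
follows that
\begin{equation}\label{growth}
H\in C^2,\qquad \sup|D^2H|<\infty,\qquad H(u,\phi)\ge c|\phi|^2-c',
\end{equation}
with $c>0$, locally uniformly in $u$. These bounds may depend on $M$. They
serve only to justify differentiation under the integral sign and
integration by parts.

\subsubsection*{Step 2: Removal of the variance}

The Hessian of $f$ is an expectation minus a variance. In
Section~\ref{change} we use a change of variables to write it as an infimum
of expectations, with no variance term.

\subsubsection*{Step 3: Absorption of the non-convex part}

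In Section~\ref{proof} we bound these expectations from below by
integrating by parts at the later endpoint of each bond.

\section{A triangular change of variables}\label{change}

In this section $H$ is any function on $\RR^d\times\RR^n$ satisfying
(\ref{growth}), and $f(u)=-\log\int e^{-H(u,\phi)}\rmd\phi$. Fix $u$. Let
$\rho$ be the probability density proportional to $e^{-H(u,\cdot)}$, with
expectation $\la\cdot\ra$ and variance $\var$. Put
\[
\partial_k=\frac{\partial}{\partial\phi_k},\qquad
\partial_k^*F=F\,\partial_kH-\partial_kF=-\rho^{-1}\partial_k(\rho F).
\]
Call $\xi=(\xi_1,\dots,\xi_n)$ \emph{triangular} if each $\xi_k$ is a
function of $(\phi_1,\dots,\phi_k)$ only, and as such belongs to
$C_c^1(\RR^k)$. Triangular fields form a vector space.

\begin{lemma}\label{dense}
For every $G\in L^2(\rho)$,
\[
\inf_{\xi\ \mathrm{triangular}}
\var\Big(G+\sum_{k=1}^n\partial_k^*\xi_k\Big)=0 .
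\]
\end{lemma}

\begin{proof}
It suffices to show that any $F\in L^2(\rho)$ orthogonal to all the
functions $\sum_k\partial_k^*\xi_k$ is constant. Suppose that $F$ depends
only on $\phi_1,\dots,\phi_k$, as is the case for $k=n$. The marginal
density $\rho_k$ of these variables is positive and $C^1$. Given
$\chi\in C_c^\infty(\RR^k)$, take $\xi_k=\chi/\rho_k$ and all other
components zero. Integrating out $\phi_{k+1},\dots,\phi_n$ gives
\[
0=\la F\,\partial_k^*\xi_k\ra
=-\int_{\RR^k}F\,\partial_k(\rho_k\xi_k)
=-\int_{\RR^k}F\,\partial_k\chi .
\]
So $\partial_kF=0$ in the weak sense, and up to a null set $F$ depends only
on $\phi_1,\dots,\phi_{k-1}$. After $n$ such steps, $F$ is constant.
\end{proof}

\begin{lemma}\label{hessian}
For every $v\in\RR^d$,
\[
(D^2f(u)v,v)=\inf_{\xi\ \mathrm{triangular}}Q(\xi),\qquad
Q(\xi):=\Big\la\big(D^2H\,(v,\xi),(v,\xi)\big)
+\sum_{k=1}^n(\partial_k\xi_k)^2\Big\ra,
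\]
where $D^2H$ is the Hessian in $(u,\phi)$.
\end{lemma}

\begin{proof}
Let $\xi$ be triangular and $|t|$ small. With the earlier coordinates
fixed, $\phi_k\mapsto\phi_k+t\xi_k$ is an increasing bijection of $\RR$.
Hence $\phi\mapsto\phi+t\xi(\phi)$ is a $C^1$ diffeomorphism of $\RR^n$,
with Jacobian $\prod_k(1+t\partial_k\xi_k)$. Changing variables,
\[
f(u+tv)=-\log\int e^{-K_t(\phi)}\rmd\phi,\qquad
K_t=H(u+tv,\phi+t\xi)-\sum_k\log(1+t\partial_k\xi_k).
\]
Differentiate twice at $t=0$, denoting $t$-derivatives by dots:
\[
(D^2f(u)v,v)=\la\ddot K_0\ra-\var\dot K_0
=Q(\xi)-\var\Big((D_uH,v)+\sum_k\partial_k^*\xi_k\Big).
\]
The left side does not depend on $\xi$, and the last variance has infimum
zero by Lemma~\ref{dense}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Fix $u,v\in\RR^d$ and a triangular field $\xi$, regarded as a function on
the sites with $\xi_0=0$. By Lemma~\ref{hessian} we must show that
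$Q(\xi)\ge(C_1-\delta)|\TT_M^d||v|^2$.

A bond is a pair $b=(x,i)$, with the distinct endpoints $x$ and $x+e_i$.
Each site is an endpoint of $2d$ bonds. Write
\[
\eta_b=u_i+\nabla_i\phi(x),\qquad w_b=v_i+\nabla_i\xi(x),\qquad
V_b=V^i,\qquad g_b=g_0^i .
\]
Since $\big(D^2H\,(v,\xi),(v,\xi)\big)=\sum_bV_b''(\eta_b)w_b^2$, we have
\begin{equation}\label{Q}
Q(\xi)\ge C_1\sum_b\la w_b^2\ra+\sum_b\la g_b''(\eta_b)w_b^2\ra
+\sum_k\la(\partial_k\xi_k)^2\ra .
\end{equation}
The middle term is controlled by the next estimate, whose proof follows the
main argument.

\begin{lemma}\label{bond}
Let $k\ne0$ be an endpoint of $b$, and let $w\in C^1(\RR^n)$ be bounded
with bounded derivatives. Then
\[
\big|\la g_b''(\eta_b)w^2\ra\big|
\le\delta\la w^2\ra+\frac{\delta}{2dC_2}\la(\partial_kw)^2\ra .
\]
\end{lemma}

Let $j<k$ be the endpoints of $b$. As $\xi_j$ does not depend on $\phi_k$,
we have $\partial_kw_b=\pm\partial_k\xi_k$. Apply Lemma~\ref{bond} with
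this $k$ and $w=w_b$, and sum over $b$. Each $k$ occurs at most $2d$ times,
so (\ref{Q}) gives
\[
Q(\xi)\ge(C_1-\delta)\sum_b\la w_b^2\ra
+\Big(1-\frac\delta{C_2}\Big)\sum_k\la(\partial_k\xi_k)^2\ra .
\]
Both coefficients are nonnegative, because $\delta\le C_1\le C_2$. Finally,
$\sum_x\nabla_i\xi(x)=0$ on the torus, whence
\[
\sum_bw_b^2=|\TT_M^d||v|^2+\sum_{x,i}(\nabla_i\xi(x))^2
\ge|\TT_M^d||v|^2 .
\]
This proves Theorem~\ref{main}. \qed

\subsubsection*{Proof of Lemma~\ref{bond}}

Write $\partial=\partial_k$. Then $\partial\eta_b=\pm1$, and
$\partial^2H\le2dC_2$ by (\ref{hyp}). Choose a constant $m$ such that
$\gamma=g_b'(\eta_b)-m$ satisfies $|\gamma|\le\eps/2$, and put
$B=2\partial w-w\,\partial H$. We use the integration by parts formula
$\la\partial F\ra=\la F\,\partial H\ra$ twice. With $F=\gamma w^2$ it gives
\begin{equation}\label{ibp}
\big|\la g_b''(\eta_b)w^2\ra\big|=|\la\gamma wB\ra|
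\le\frac\eps2\,\la w^2\ra^{1/2}\la B^2\ra^{1/2}.
\end{equation}
With $F=w^2\partial H$ it gives
$\la2w\,\partial w\,\partial H\ra=\la w^2(\partial H)^2-w^2\partial^2H\ra$.
Expanding $B^2$, we obtain
\[
\la B^2\ra
=\big\la4(\partial w)^2+2w^2\partial^2H-w^2(\partial H)^2\big\ra
\le4dC_2\,(p+q),
\]
where $p=\la w^2\ra$ and $q=\la(\partial w)^2\ra/(dC_2)$. As
$\delta=\eps\sqrt{dC_2}$, the right side of (\ref{ibp}) is at most
$\delta\sqrt{p(p+q)}\le\delta(p+q/2)$. \qed

\subsection*{Examples}

In both examples $V^i=V$ for all $i$, and $V_0$ is the quadratic term.

\begin{enumerate}
\item[(a)] Let $V(s)=s^2-\log(s^2+a)$ with $0<a<1$, which up to a constant
is the first example of \cite{CDM}. We may take $C_1=2$,
$C_2=2+\frac1{4a}$ and $\eps=2/\sqrt a$. The free energy per site is
uniformly convex, uniformly in $M$, whenever $\beta<4a^2/(d(1+8a))$.

\item[(b)] Let $V(s)=\frac12s^2+a\cos s$ with $a>1$. Here $V''$ is negative
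on a set of infinite measure, so Corollary~\ref{cdm} applies to no
decomposition of $V$. Theorem~\ref{main} applies with $C_1=1$, $C_2=1+a$
and $\eps=2a$, and gives uniform convexity whenever
$\beta<1/(4da^2(1+a))$.
\end{enumerate}

\end{document}
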